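\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[The moment map of the BO equation]{A short proof of the analyticity
of the moment map of the Benjamin--Ono equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard, Kappeler, and Topalov showed that, on a complex neighborhood of
$H^{-s}(\T,\R)$, $0\le s<1/2$, the Lax operator of the Benjamin--Ono equation has
simple spectrum and its gap lengths form an analytic map into a weighted $\ell^1$ space.
We give a short, self-contained proof, based on a gauge transform and on an exact
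formula for each gap. The estimates hold on every ball of complex potentials,
with no condition on the imaginary part.
\end{abstract}

\keywords{Benjamin--Ono equation, Lax operator, moment map, gauge transform}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the spectrum of
$$
L_u=D-T_u\,,\qquad D=-i\partial_x\,,\qquad T_uf=\Pi(uf)\,,
$$
the Lax operator of the Benjamin--Ono equation on $\T=\R/2\pi\Z$ (cf. \cite{Nak}, \cite{GK}).
Here $\Pi$ is the Szeg\H{o} projector, which removes the negative Fourier modes.
For $t\in\R$, let $H^t_c$ be the Sobolev space $H^t(\T,\C)$, with norm
$$
\|f\|_t=\Big(\sum_{k\in\Z}\la k\ra^{2t}|\widehat f(k)|^2\Big)^{1/2},
\qquad \la k\ra=\max\{1,|k|\}\,.
$$
We write $H^t_+=\Pi H^t_c$ for the Hardy space, $H^t_{c,0}$ for the elements of $H^t_c$
of mean zero, and $H^t_{r,0}$ for the real valued elements of $H^t_{c,0}$.
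Finally, $\ell^{1,t}_+$ is the Banach space of complex sequences $(z_n)_{n\ge1}$ with
$\|z\|_{1,t}=\sum_{n\ge 1}n^t|z_n|<\infty$. An eigenvalue is called simple if its
algebraic multiplicity is one.

Our aim is a short proof of the following result of G\'erard, Kappeler, and
Topalov \cite[Theorem 1]{GKT2}.

\begin{theorem}\label{main}
Let $0\le s<1/2$. There is an open set $U^{-s}\subset H^{-s}_{c,0}$, containing
$H^{-s}_{r,0}$, on which the following holds.\\
(i) For $u\in U^{-s}$, $L_u$ is a closed operator on $H^{-s}_+$ with domain $H^{1-s}_+$
and compact resolvent. Its spectrum is a sequence $(\lambda_n(u))_{n\ge0}$ of simple
eigenvalues such that $\lambda_n(u)-n\to0$ and
$$
|\lambda_{n+1}(u)-\lambda_n(u)|>1/2\,,\qquad |\Im\lambda_n(u)|<1/4\,,\qquad\forall\,n\ge0\,.
$$
Each $\lambda_n:U^{-s}\to\C$ is analytic.\\
(ii) The gap lengths $\gamma_n(u):=\lambda_n(u)-\lambda_{n-1}(u)-1$ define an analytic map
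$$
\Gamma:U^{-s}\to\ell^{1,1-2s}_+\,,\qquad u\mapsto(\gamma_n(u))_{n\ge1}\,,
$$
called the moment map.
\end{theorem}

The estimates behind Theorem \ref{main} do not require $u$ to be close to a real potential.
We prove them in the following form.

\begin{theorem}\label{ball}
Let $0\le s<1/2$ and $\delta=(1-2s)/4$. For every $u\in H^{-s}_{c,0}$, the operator $L_u$ on
$H^{-s}_+$ with domain $H^{1-s}_+$ is closed and has compact resolvent. Its eigenvalues,
repeated according to algebraic multiplicity and ordered by real part
(and by imaginary part in case of a tie), form a sequence $(\lambda_n(u))_{n\ge0}$.
For any $M>0$ there exist $N\ge1$ and $C>0$ so that on the ball
$B_M:=\{u\in H^{-s}_{c,0}:\|u\|_{-s}<M\}$ the following holds.\\
(i) For $n\ge N$, $\lambda_n(u)$ is simple, depends analytically on $u$, and satisfies
$|\lambda_n(u)-n|\le Cn^{-\delta}$. For $n<N$, one has $|\lambda_n(u)|\le C$.\\
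(ii) $\ \sum_{n>N}n^{1-2s}|\gamma_n(u)|\le C\|u\|_{-s}^2$.
\end{theorem}

\begin{remark}
Summing the gaps, one obtains the trace formula $\lambda_n(u)=n-\sum_{k>n}\gamma_k(u)$
for every $u\in H^{-s}_{c,0}$. On $U^{-s}$ this is \cite[Corollary 1(ii)]{GKT2}.
\end{remark}

\noindent{\em Starting point.}
For real potentials the spectrum of $L_u$ was analyzed in \cite{GK} ($s=0$) and \cite{GKT1}
($0<s<1/2$). There the gaps are nonnegative, so their size can be read off from trace formulas.
For complex potentials this fails. The proof in \cite{GKT2} first treats small potentials,
and then perturbs finite gap potentials, whose density comes from the Birkhoff map.
In both cases the residues of $\la(L_u-\lambda)^{-1}1|1\ra$ are expanded into multilinear series
and estimated term by term. They are then compared with the gaps by means of scaling factors,
controlled through the argument principle. We know of no other proof of Theorem \ref{main}.
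The one below needs none of these steps, and it quotes only textbook spectral theory.

\smallskip
\noindent{\em Ideas of the proofs.}
Let $f_n$ be an eigenfunction of $L_u$ with eigenvalue $\lambda_n$, and put $g_n=e^{-inx}f_n$.
Then $g_n$ solves the differential equation $(D-u)g_n=(\lambda_n-n)g_n$, up to an error located at
frequencies below $-n$. The gauge factor $G_u=\exp(D^{-1}u)$ removes $u$ from this equation.
Comparing Fourier coefficients then gives $\lambda_n-n\to0$ and, after normalization,
$g_n\to G_u$ in $H^\sigma_c$, where $\sigma=1/2+\delta$.

Next, the commutator of $L_u$ with multiplication by $e^{ix}$ yields
$$
\lambda_n\gamma_n\,\la g_{n-1}|g_n^*\ra=\widehat{ug_{n-1}}(-n)\ \widehat{u\,\overline{g_n^*}}(n)\,,
$$
where $g_n^*$ is the function $g_n$ of the potential $\bar u$. The inner product on the left tends to $1$.
On the right, the functions multiplying $u$ vary with $n$, so a product estimate does not suffice
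to sum over $n$. This is resolved by observing that multiplication by $u$ is not merely bounded
from $H^\sigma_c$ to $H^{-s}_c$, but Hilbert--Schmidt. A uniform bound for $g_n$ and $g_n^*$ in
$H^\sigma_c$ is then all that is needed.

\smallskip
\noindent{\em Related work.}
Several ingredients are borrowed. The commutator identity \eqref{shift}, the proof of
Lemma \ref{real} for bounded potentials, and the real case of \eqref{two} are due to G\'erard and
Kappeler \cite[Section 2]{GK}. For small complex potentials, a version of the second identity in
\eqref{two} is used in \cite[Section 2]{GKT2} to study vanishing gaps. Lemma \ref{half} and the
counting of eigenvalues by Riesz projectors follow the standard scheme, as does
\cite[Section 2]{GKT2}; see also \cite[Section 2]{GT}.

The gauge transform goes back to Tao \cite{Tao}. For real potentials, the convergence $g_n\to G_u$
is proved in \cite[Appendix A]{GKT2}, using prior knowledge of the gaps, and the gauge transform is
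compared with the Birkhoff map in \cite{GKT5}. We argue in the opposite direction and deduce
the gap estimate from this convergence. For {\em small} complex potentials,
\cite[Section 3]{GKT3} contains a shorter series estimate of a related sequence, and
Huang \cite[Section 2.2]{Hu} compares eigenfunctions with the gauge factor in the Wiener algebra.
Both papers build on \cite{GKT2}, directly or through its sequels.
Hilbert--Schmidt bounds akin to Lemma \ref{HS} are used in \cite{KVZ} and \cite{Tal} to
construct conserved quantities.

\smallskip
\noindent{\em Organisation.}
Section \ref{prelim} collects elementary properties of $L_u$. Part (i) of both theorems is proved
in Section \ref{part i}, and part (ii) in Section \ref{part ii}.

\smallskip
\noindent{\em Notation.}
We put $e_n=e^{inx}$ and $\la f|g\ra=\sum_k\widehat f(k)\overline{\widehat g(k)}$.
The projector onto the Fourier modes $k<-n$ is $\Pi_{<-n}$, and
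$D^{-1}u=\sum_{k\ne0}k^{-1}\widehat u(k)e_k$. Throughout, $0\le s<1/2$ is fixed and
$$
\delta=\frac{1-2s}4\,,\qquad \sigma=\frac12+\delta\,,\qquad\text{so that}\qquad \sigma-1=-s-\delta\,.
$$
Note that $s<1/2<\sigma<1-s$. Constants $C$, and those implicit in $O(\cdot)$, depend only
on $s$ and, where it occurs, on $M$.

\section{The Lax operator}\label{prelim}

For $u\in H^{-\sigma}_c$ and $n\in\Z$ define
$$
\rho_n(u):=\Big(\sum_{k\in\Z}\la n-k\ra^{-2\sigma}|\widehat u(k)|^2\Big)^{1/2}.
$$
The product of $u$ with $f\in H^\sigma_c$ has the Fourier coefficients
$\widehat{uf}(n)=\sum_k\widehat u(k)\widehat f(n-k)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{row}
|\widehat{uf}(n)|\le\rho_n(u)\,\|f\|_\sigma\,.
\end{equation}
The next lemma is the Hilbert--Schmidt bound mentioned in the introduction.

\begin{lemma}\label{HS}
For any $0\le t\le\sigma$ and $u\in H^{-t}_c$,
$$
\sum_{n\in\Z}\la n\ra^{-2t}\rho_n(u)^2\le C\|u\|_{-t}^2\,.
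$$
\end{lemma}

\begin{proof}
Let $a$ be the smaller and $b$ the larger of $\la n\ra$ and $\la n-k\ra$.
Since $0\le t\le\sigma$ and $b\ge\la k\ra/2$,
$$
\la n\ra^{-2t}\la n-k\ra^{-2\sigma}\le b^{-2t}a^{-2\sigma}
\le4^t\la k\ra^{-2t}\big(\la n\ra^{-2\sigma}+\la n-k\ra^{-2\sigma}\big)\,.
$$
As $2\sigma>1$, the sum over $n$ is at most $C\la k\ra^{-2t}$.
Multiply by $|\widehat u(k)|^2$ and sum over $k$.
\end{proof}

Lemma \ref{HS} and \eqref{row} give the usual product estimate
\begin{equation}\label{product}
\|vf\|_t\le C\|v\|_t\|f\|_\sigma\,,\qquad |t|\le\sigma\,,
\end{equation}
for $t\le0$, and the case $t>0$ follows by duality. In particular, $H^\sigma_c$ is a Banach algebra,
and $L_u:H^{1-s}_+\to H^{-s}_+$ is a bounded operator which is a continuous affine function of
$u\in H^{-s}_{c,0}$. Moreover, the gauge factor
$$
G_u:=\exp(D^{-1}u)\in H^\sigma_c
$$
is continuous in $u\in H^{-s}_{c,0}$ and satisfies
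\begin{equation}\label{G}
G_u^{-1}=G_{-u}=\overline{G_{\bar u}}\,,\qquad\qquad \|G_u^{\pm1}\|_\sigma\le C\quad\forall\,u\in B_M\,.
\end{equation}
For $u\in H^{-s}_{c,0}$, $g\in H^\sigma_c$, and $f,h\in H^{1-s}_+$ one has
\begin{align}
D(G_u^{-1}g)&=G_u^{-1}(Dg-ug)\quad\text{in }H^{\sigma-1}_c\,,\label{gauge}\\
L_u(e_1f)&=e_1(L_u+1)f-\widehat{uf}(-1)\,,\label{shift}\\
\la L_uf|h\ra&=\la f|L_{\bar u}h\ra\,.\label{sym}
\end{align}
For trigonometric polynomials these identities are immediate; for \eqref{shift}, use
$\Pi(e_1v)=e_1\Pi v+\widehat v(-1)$. The general case follows by density and \eqref{product}.

\begin{lemma}\label{half}
For any $u\in H^{-s}_{c,0}$, the operator $L_u$ on $H^{-s}_+$ with domain $H^{1-s}_+$ is closed and has
compact resolvent. Given $M>0$ and $a\ge1$, there exists $R>0$ so that for $u\in B_M$, every eigenvalue
of $L_u$ with $\Re\lambda\le a$ satisfies $|\lambda|<R$.
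\end{lemma}

\begin{proof}
Let $u\in B_M$, $\Re\lambda\le a$, and $|\lambda|\ge2a$. For any integer $k\ge0$,
$$
|k-\lambda|^2\ge k^2-2ka+|\lambda|^2\ge\tfrac12\big(k^2+|\lambda|^2\big)
\ge\tfrac12\la k\ra^{2-2\delta}|\lambda|^{2\delta}.
$$
Hence $(D-\lambda)^{-1}:H^{-s}_+\to H^\sigma_+$ has norm at most $\sqrt2\,|\lambda|^{-\delta}$.
By \eqref{product}, $T_u(D-\lambda)^{-1}$ has norm at most $C|\lambda|^{-\delta}$ on $H^{-s}_+$.
So for $|\lambda|\ge R$ with $R$ large,
$$
L_u-\lambda=\big({\rm Id}-T_u(D-\lambda)^{-1}\big)(D-\lambda)
$$
is an isomorphism from $H^{1-s}_+$ onto $H^{-s}_+$. Since the embedding $H^{1-s}_+\subset H^{-s}_+$
is compact, the lemma follows.
\end{proof}

Thus the spectrum of $L_u$ consists of isolated eigenvalues of finite algebraic multiplicity.
We will use the following standard fact (cf. \cite[III.6, IV.3.5, VII.1.3]{Ka}).

\smallskip
\noindent(P) {\em Let $\Omega\subset\C$ be a bounded, convex, open set with no eigenvalue of $L_{u_0}$
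on its boundary. Then the number of eigenvalues of $L_u$ in $\Omega$, counted with algebraic multiplicity,
is constant for $u$ near $u_0$. If this number is one, the eigenvalue is analytic in $u$ near $u_0$.}

\smallskip
\noindent Indeed, this number is the rank of the Riesz projector
$P(u)=-\frac1{2\pi i}\int_{\partial\Omega}(L_u-\lambda)^{-1}d\lambda$, which is analytic near $u_0$ as a
bounded operator $H^{-s}_+\to H^{1-s}_+$. In the rank one case, the eigenvalue equals
$\la L_uP(u)f|f\ra/\la P(u)f|f\ra$, with $f$ the eigenfunction at $u_0$.

\section{Proof of Theorem \ref{main}(i)}\label{part i}

We begin with an a priori estimate for large eigenvalues and their eigenfunctions.

\begin{lemma}\label{asymp}
For any $M>0$ there exist $N\ge1$ and $C>0$ with the following property. Let $u\in B_M$, $n\ge N$, and let
$f\in H^{1-s}_+$ be an eigenfunction of $L_u$ whose eigenvalue satisfies $|\Re\lambda-n|\le1/2$.
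Then $|\lambda-n|<1/8$ and, after multiplying $f$ by a nonzero constant,
$$
|\lambda-n|+\|e_{-n}f-G_u\|_\sigma\le Cn^{-\delta}.
$$
\end{lemma}

\begin{proof}
Put $z=\lambda-n$, $g=e_{-n}f$, and $h=G_u^{-1}g\in H^\sigma_c$. The equation $L_uf=\lambda f$ can be written as
$(D-u-\lambda)f=-({\rm Id}-\Pi)(uf)$, that is, $(D-u-z)g=-\Pi_{<-n}(ug)$. By \eqref{gauge},
$$
(D-z)h=r\,,\qquad r:=-G_u^{-1}\,\Pi_{<-n}(ug)\,.
$$
Since $\sigma-1=-s-\delta$, one has $\|\Pi_{<-n}v\|_{\sigma-1}\le n^{-\delta}\|v\|_{-s}$.
Together with \eqref{product} and \eqref{G}, this gives
$$
\|r\|_{\sigma-1}\le Cn^{-\delta}\|ug\|_{-s}\le C_1n^{-\delta}\|h\|_\sigma\,,
$$
where $C_1$ depends only on $s$ and $M$. Now $(k-z)\widehat h(k)=\widehat r(k)$ for all $k$, and
$|k-z|\ge|k|/2$ for $k\ne0$. Therefore
$$
\|h-\widehat h(0)\|_\sigma\le2C_1n^{-\delta}\|h\|_\sigma\,,\qquad
|z|\,|\widehat h(0)|\le C_1n^{-\delta}\|h\|_\sigma\,.
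$$
Choose $N$ so that $C_1N^{-\delta}<1/16$. The first inequality then implies
$\|h\|_\sigma\le2|\widehat h(0)|$, so we may normalize $f$ by $\widehat h(0)=1$. It follows that
$|z|\le2C_1n^{-\delta}<1/8$ and $\|h-1\|_\sigma\le4C_1n^{-\delta}$. Finally, $g-G_u=G_u(h-1)$.
\end{proof}

\begin{proposition}[Counting Lemma]\label{count}
Let $M>0$, let $N$ be as in Lemma \ref{asymp}, and let $R$ be as in Lemma \ref{half} with $a=N$. Put
$$
\Omega:=\{|\lambda|<R,\ \Re\lambda<N-1/2\}\,,\qquad D_n:=\{|\lambda-n|<1/8\}\,.
$$
For any $u\in B_M$, counting with algebraic multiplicity, $L_u$ has $N$ eigenvalues in $\Omega$,
one in each $D_n$ with $n\ge N$, and no others.
\end{proposition}

\begin{proof}
By Lemmas \ref{half} and \ref{asymp}, the spectrum lies in the union of these open sets.
They are pairwise disjoint, so their boundaries contain no eigenvalue. By (P) and the connectedness of $B_M$,
each of them contains as many eigenvalues of $L_u$ as of $L_0=D$. The eigenvalues of $D$ on $H^{-s}_+$ are
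$0,1,2,\ldots$, and they are simple.
\end{proof}

\noindent{\em Proof of Theorem \ref{ball}(i).}
By Proposition \ref{count}, the eigenvalues can be ordered as stated, with $\lambda_n(u)\in\Omega$ for $n<N$
and $\lambda_n(u)\in D_n$ for $n\ge N$. The estimate is that of Lemma \ref{asymp}, and the analyticity
follows from (P). \hfill$\square$

\medskip
Next, apply (P) to small discs around the eigenvalues of $L_{u_0}$ in $\Omega$, where $u_0\in B_M$.
Since $\Omega$ always contains exactly $N$ eigenvalues, we find:

\smallskip
\noindent(C) {\em The unordered family $\lambda_0(u),\ldots,\lambda_{N-1}(u)$ is continuous on $B_M$.
If its members have distinct real parts at $u_0$, then each of them is analytic near $u_0$.}

\smallskip
\noindent In particular, $\Re\lambda_n$ is continuous on $H^{-s}_{c,0}$ for every $n\ge0$.

\begin{lemma}\label{real}
For any $w\in H^{-s}_{r,0}$, the eigenvalues of $L_w$ are real and
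$\lambda_n(w)\ge\lambda_{n-1}(w)+1$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By (C), Theorem \ref{ball}(i), and density, we may assume that $w$ is a trigonometric polynomial.
Then $L_w$ is a selfadjoint operator on $H^0_+$, with domain $H^1_+$ and compact resolvent.
It has the same generalized eigenfunctions on $H^0_+$ as on $H^{-s}_+$, because
$f\in H^{1-s}_+$ and $L_wf\in H^0_+$ imply $Df\in H^0_+$. So the $\lambda_n$ are real, and there is a
corresponding orthonormal basis of eigenfunctions $(\varphi_n)_{n\ge0}$ of $H^0_+$.

The span of $\varphi_0,\ldots,\varphi_n$ contains a unit vector orthogonal to the $n$ functions
$1,e_1\varphi_0,\ldots,e_1\varphi_{n-2}$. It has the form $e_1f$, where $f\in H^1_+$ is a unit vector
orthogonal to $\varphi_0,\ldots,\varphi_{n-2}$. By \eqref{shift},
$$
\lambda_n\ge\la L_w(e_1f)|e_1f\ra=\la L_wf|f\ra+1\ge\lambda_{n-1}+1\,.
$$
\end{proof}

\noindent{\em Proof of Theorem \ref{main}(i).}
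Let $U^{-s}$ be the set of all $u\in H^{-s}_{c,0}$ such that
\begin{equation}\label{U}
\Re\lambda_{n+1}(u)-\Re\lambda_n(u)>1/2\,,\qquad|\Im\lambda_n(u)|<1/4\,,\qquad\forall\,n\ge0\,.
\end{equation}
By Lemma \ref{real}, it contains $H^{-s}_{r,0}$. For $u\in U^{-s}$ the $\lambda_n(u)$ are distinct,
hence simple. Given $u_0\in U^{-s}$, choose $M>\|u_0\|_{-s}$. By (C) and Theorem \ref{ball}(i),
every $\lambda_n$ is analytic near $u_0$. The conditions \eqref{U} with $n\ge N$ hold on all of $B_M$,
since $\lambda_n\in D_n$. The finitely many others persist near $u_0$ by continuity.
Thus $U^{-s}$ is open. The remaining claims are contained in Lemma \ref{half} and Theorem \ref{ball}(i).
\hfill$\square$

\section{Proof of Theorem \ref{main}(ii)}\label{part ii}

Fix $M>0$ and $u\in B_M$. For $n\ge N$, let $f_n=e_ng_n$ and $f_n^*=e_ng_n^*$ be the eigenfunctions of
$L_u$ and $L_{\bar u}$ for the eigenvalues $\lambda_n(u)$ and $\lambda_n(\bar u)$, normalized as in
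Lemma \ref{asymp}. Then
\begin{equation}\label{gn}
\|g_n-G_u\|_\sigma+\|g_n^*-G_{\bar u}\|_\sigma\le Cn^{-\delta}.
\end{equation}
By \eqref{G}, $\la G_u|G_{\bar u}\ra=1$. After increasing $N$, depending only on $s$ and $M$, we therefore have
\begin{equation}\label{overlap}
|\la g_m|g_n^*\ra|\ge1/2\,,\qquad\forall\,m,n\ge N\,.
\end{equation}
In what follows, $\lambda_n$ and $\gamma_n$ are evaluated at $u$.

\begin{lemma}\label{formula}
For any $n>N$,
\begin{equation}\label{gap}
\lambda_n\gamma_n\,\la g_{n-1}|g_n^*\ra=\widehat{ug_{n-1}}(-n)\ \widehat{u\,\overline{g_n^*}}(n)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sym}, for any $h\in H^{1-s}_+$,
$$
\la L_uh|f_n^*\ra=\overline{\lambda_n(\bar u)}\,\la h|f_n^*\ra\,.
$$
We use this three times. The choice $h=f_n$ gives $\overline{\lambda_n(\bar u)}=\lambda_n$, by \eqref{overlap}.
Since $L_u1=-\Pi u$, and in view of \eqref{shift}, the choices $h=1$ and $h=e_1f_{n-1}$ then give
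\begin{equation}\label{two}
\lambda_n\la1|f_n^*\ra=-\la u|f_n^*\ra\,,\qquad
\gamma_n\la e_1f_{n-1}|f_n^*\ra=-\widehat{uf_{n-1}}(-1)\,\la1|f_n^*\ra\,.
\end{equation}
Multiply the second identity by $\lambda_n$ and insert the first. Substituting
$f_{n-1}=e_{n-1}g_{n-1}$ and $f_n^*=e_ng_n^*$ yields \eqref{gap}.
\end{proof}

\noindent{\em Proof of Theorem \ref{ball}(ii).}
By \eqref{G} and \eqref{gn}, $g_{n-1}$ and $\overline{g_n^*}$ are bounded in $H^\sigma_c$, uniformly in
$n>N$ and $u\in B_M$. Also $|\lambda_n|\ge n/2$. So \eqref{gap}, \eqref{overlap}, and \eqref{row} imply
$$
n|\gamma_n|\le C\rho_{-n}(u)\rho_n(u)\,,\qquad\forall\,n>N\,.
$$
By Lemma \ref{HS} with $t=s$,
$$
\sum_{n>N}n^{1-2s}|\gamma_n|\le C\sum_{n\in\Z}\la n\ra^{-2s}\rho_n(u)^2\le C\|u\|_{-s}^2\,.
\eqno\square
$$

\medskip
\noindent{\em Proof of Theorem \ref{main}(ii).}
By Theorem \ref{ball}, $\|\Gamma(u)\|_{1,1-2s}$ is bounded on each $B_M$, and by Theorem \ref{main}(i),
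each $\gamma_n$ is analytic on $U^{-s}$. The analyticity of $\Gamma$ now follows from Cauchy's formula in the
usual way. Let the closed ball of radius $r$ around $u_0$ be contained in $U^{-s}$, and let $K$ be a bound for
$\|\Gamma\|_{1,1-2s}$ on it. The homogeneous term of degree $m$ in the Taylor series of $\gamma_n$ at $u_0$ is
$$
p_{n,m}(v)=\frac1{2\pi}\int_0^{2\pi}\gamma_n(u_0+e^{i\theta}v)\,e^{-im\theta}\,d\theta\,,\qquad\|v\|_{-s}\le r\,.
$$
Summing over $n$ and using homogeneity, one sees that $P_m(v):=(p_{n,m}(v))_{n\ge1}$ satisfies
$$
\|P_m(v)\|_{1,1-2s}\le K\big(\|v\|_{-s}/r\big)^m.
$$
So $P_m$ is a bounded homogeneous polynomial with values in $\ell^{1,1-2s}_+$, and
$\sum_mP_m(v)$ converges uniformly for $\|v\|_{-s}\le r/2$. Componentwise, its sum is $\Gamma(u_0+v)$.
\hfill$\square$

\begin{remark}
Formula \eqref{gap} also gives the leading term of the gaps. Inserting \eqref{gn} and using
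$uG_u^{\pm1}=\pm DG_u^{\pm1}$, one finds, uniformly on $B_M$,
$$
\gamma_n(u)=n\,\widehat{G_u}(-n)\,\widehat{G_u^{-1}}(n)+O\big(n^{-1-\delta}\rho_{-n}(u)\rho_n(u)\big)\,,
\qquad n>N\,.
$$
By Lemma \ref{HS}, the remainder lies in $\ell^{1,1-2s+\delta}_+$. For real $u\in L^2$, sharper
approximations of this kind are proved in \cite{GKT5}.
\end{remark}

\end{document}
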